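\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite}

\newcommand{\dom}{\boldsymbol d}
\newcommand{\ran}{\boldsymbol r}
\newcommand{\G}{\mathscr G}
\newcommand{\K}{\mathscr K}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\cts}{\mathrm{cts}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\title[Cohomology and crossed products for ample groupoids]{Inverse semigroup cohomology and crossed products for arbitrary ample groupoids}
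\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg classified the discrete twists over an ample groupoid by a second Lausch cohomology group and, for Hausdorff groupoids, expressed twisted Steinberg algebras as inverse semigroup crossed products. We prove that Lausch cohomology computes the sheaf cohomology of any ample groupoid, relative to its unit space, in every degree and for every coefficient sheaf. We remove the Hausdorff hypothesis from the crossed product theorem, extend it to non-abelian extensions and non-central cocycles, and prove a converse. In particular, the coefficient ring embeds in every crossed product, as Steinberg suspected.

We also study when continuous cocycles can replace Lausch cocycles. Every extension of an ample groupoid has a continuous section if and only if the groupoid is Hausdorff and the complement of its unit space is paracompact. The same condition characterizes the agreement of the two cohomology theories, provided that the closure of the unit space contains no non-trivial acyclic group. This proviso cannot be dropped.
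\end{abstract}

\maketitle

\section{Introduction}
Twists over \'etale groupoids entered operator algebras through the work of Kumjian~\cite{Kdiag} and Renault~\cite{Rcartan} on diagonal and Cartan subalgebras. That theory now has a ring theoretic counterpart. The Steinberg algebra~\cite{Salg} of an ample groupoid can be twisted by a central extension with discrete kernel~\cite{twists}, and the resulting algebras model algebraic Cartan pairs~\cite{recon}.

Steinberg~\cite{St} approached these objects through the inverse semigroup $\Gamma_c(\G)$ of compact open bisections of an ample groupoid $\G$ with unit space $X$. He proved two main theorems. The first~\cite[Theorems~3.19 and~3.20]{St} identifies the group of twists over $\G$ by a discrete abelian group $A$ with the Lausch cohomology group $H^2(\Gamma_c(\G),C_c(X,A\cup\{0\}))$. The second~\cite[Theorem~4.14]{St} says that, if $\G$ is Hausdorff, then a twisted Steinberg algebra of $\G$ is a crossed product of its diagonal by $\Gamma_c(\G)$, formed with the cocycle that classifies the twist. He left open whether the coefficient ring always embeds in a crossed product; see the comment after~\cite[Proposition~4.8]{St}.

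Several later papers are close to this work. Brownlowe, Clark, Pardo and Sims~\cite{BCPS} coordinatize extensions of ample groupoids with arbitrary kernel, and they point out that a suitable model for twisted crossed products of Steinberg algebras remains to be found. Dokuchaev, Khrypchenko and Sim\'on~\cite{DKS} relate the Hochschild (co)homology of a Steinberg algebra over a field to a (co)homology of $\Gamma_c(\G)$ when $X$ is compact. Deaconu and Ionescu~\cite{DI}, building on~\cite{GK}, compute the continuous cocycle cohomology of a Hausdorff ample groupoid from the bar resolution, which is projective in the $\sigma$-compact case~\cite{BDGW}. Twists and extensions that do not come from continuous cocycles appear in~\cite[Section~2]{recon}, \cite[Example~2.36]{KM} and~\cite{BCPS}.

We first extend the classification theorem to all degrees and all coefficients. Let $\G=S\ltimes X$ be an ample groupoid of germs, where the inverse semigroup $S$ acts with paracompact domains. One may always take $S=\Gamma_c(\G)$, but one may also take any $S$ with its universal or tight groupoid. A $\G$-sheaf $\A$ gives an $S$-module $\til\A$, and Theorem~\ref{t:compare} states that
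\[H^n(S,\til\A)\cong H^n(\G,X;\A)\qquad(n\geq1).\]
The right hand side is sheaf cohomology relative to the unit space; it equals $H^n(\G,\A)$ when $n\geq 2$ and $X$ is paracompact. The groupoid need not be Hausdorff or $\sigma$-compact. For arbitrary \'etale groupoids we obtain a spectral sequence.

We then ask when these groups are already computed by continuous cocycles. By~\cite[Proposition~3.9]{St}, every extension of $\G$ has a continuous section if $\G$ is Hausdorff and $\G\setminus X$ is paracompact. Theorem~\ref{t:sections} proves the converse. It also shows that a Hausdorff ample groupoid satisfies this condition exactly when its continuous cocycle cohomology agrees with Lausch cohomology for all coefficients. It is tempting to expect that such agreement forces $\G$ to be Hausdorff. What it forces is that certain subgroups of the closure of $X$, the limit groups, are acyclic, and every non-trivial acyclic group does give a non-Hausdorff example. We do not characterize agreement among the non-Hausdorff groupoids whose limit groups are all acyclic. As a by-product, an ample groupoid of cohomological dimension at most one with paracompact unit space is Hausdorff. We also construct a twist with no continuous section over a minimal, principal, Hausdorff groupoid on the Cantor set.

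The final section concerns crossed products. Proposition~\ref{p:dictionary} and Theorem~\ref{t:crossed} show that crossed products by twisted actions of inverse semigroups, with cocycles that need not be central, are precisely the twisted convolution algebras of ample groupoids with coefficients in a sheaf of rings. It follows that Steinberg's second theorem holds for all ample groupoids, and that the coefficient ring always embeds. It also follows that the Steinberg algebra of any extension is a crossed product of the Steinberg algebra of its kernel, which supplies a model of the kind asked for in~\cite{BCPS}.

Our methods have the following antecedents. The relative cohomology groups, and their connection with twists, go back to Kumjian~\cite{Ksheaf}. When the domains of the action form a basis, Theorem~\ref{t:compare} is close to the computation of groupoid cohomology by embedding categories~\cite{CM}, in view of Loganathan's description of Lausch cohomology~\cite{Log}. The untwisted crossed product theorem for non-Hausdorff groupoids is due to Demeneghi~\cite{Dem} and, with coefficients in a sheaf and with its converse, to Gon\c{c}alves and Steinberg~\cite{GS}. Our twisted actions and twisted systems are algebraic versions of notions of Buss and Exel~\cite{BE} and of Renault~\cite{Rcross}, respectively. The passage between twisted actions and circle twists in the $C^*$-algebraic setting is in~\cite{BE}.

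\section{Groupoids, sheaves and inverse semigroups}
This section fixes notation and collects standard facts.

\subsection{Inverse semigroups}
Our reference is~\cite{Lawson}. We write $s^*$ for the inverse of $s\in S$, $E(S)$ for the semilattice of idempotents and $\leq$ for the natural partial order.

An \emph{$S$-module} $K$ is a family of abelian groups $K_e$, for $e\in E(S)$, with homomorphisms $K_e\to K_{ses^*}$, written $k\mapsto sk$, such that $s(tk)=(st)k$ and $ek=k$ for $k\in K_e$. For $n\geq 1$, let $C^n(S,K)$ be the group of functions $f$ on $S^n$ with $f(s_1,\dots,s_n)\in K_{ss^*}$, where $s=s_1\cdots s_n$. Put $C^0(S,K)=0$ and
\begin{align*}
(\delta f)(s_1,\dots,s_{n+1})={}&s_1f(s_2,\dots,s_{n+1})+\sum_{i=1}^n(-1)^if(\dots,s_is_{i+1},\dots)\\
&+(-1)^{n+1}tt^*f(s_1,\dots,s_n),
\end{align*}
where $t=s_1\cdots s_{n+1}$. The cohomology of this complex is denoted $H^n(S,K)$. It is Lausch's cohomology~\cite{Lausch} of $S$ with an identity adjoined, the zero group being placed at the new identity. The group $H^2(S,K)$ is the one used in~\cite{St}.

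\subsection{Groupoids}
A \emph{Boolean space} is a Hausdorff space with a basis of compact open sets. It is paracompact if and only if it is a disjoint union of compact open sets. In that case every open cover is refined by a partition into compact open sets, and so every surjective local homeomorphism onto it has a continuous section.

The domain and range maps of an \'etale groupoid $\G$ are written $\dom,\ran$, and $\G^x=\ran\inv(x)$. The groupoid is \emph{ample} if its unit space $X$ is Boolean. An ample groupoid is Hausdorff if and only if $X$ is closed in it.

Let $S$ act on a space $X$ by partial homeomorphisms. We write $X_s$ for the range of $s$, so that $X_s=X_{ss^*}$, and we always assume that these open sets cover $X$. It is convenient to index the arrows of the groupoid of germs $S\ltimes X$ by their ranges. For $x\in X_s$, let $s_x$ be the germ of $s$ from $s^*x$ to $x$. Thus $s_x=t_x$ if and only if $es=et$ for some $e\in E(S)$ with $x\in X_e$, and $(st)_x=s_xt_{s^*x}$. The sets $U_s=\{s_x\mid x\in X_s\}$ are open bisections. The action is \emph{Boolean} if $X$ is Boolean and every $X_s$ is compact. Each ample groupoid $\G$ is the groupoid of germs of the Boolean action of $\Gamma_c(\G)$ on its unit space~\cite{Exel}.

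An \emph{extension} of $\G$ is an \'etale groupoid $\Sigma$ with unit space $X$ together with a continuous surjective functor $\p\colon\Sigma\to\G$ that is the identity on $X$. Then $\p$ is a local homeomorphism, and its \emph{kernel} $\K=\p\inv(X)$ is an open group bundle. A \emph{section} of $\p$ need not be a functor. A continuous section $\sigma$ can be made to preserve units by passing to $g\mapsto\sigma(g)\sigma(\dom(g))\inv$.

\subsection{Sheaves}
A \emph{$\G$-sheaf} is a sheaf of abelian groups on $X$, viewed as an \'etale space, with a continuous action of $\G$ by isomorphisms of stalks. The $\G$-sheaves form an abelian category with enough injectives, in which exactness is tested on stalks. An abelian kernel of an extension is a $\G$-sheaf under conjugation. An \emph{extension by $\A$} is an extension whose kernel is identified with $\A$ as a $\G$-sheaf. An \emph{$A$-twist} is an extension by the constant sheaf $A\times X$.

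For a local homeomorphism $p\colon Y\to X$, let $\A(Y)$ be the group of continuous maps $Y\to\A$ over $X$. Let $F(Y)$ be the free abelian sheaf on the \'etale $\G$-space $\G\times_XY$. Its stalk at $x$ has as a basis the pairs $(g,y)$ with $g\in\G^x$ and $\dom(g)=p(y)$, and
\begin{equation}\label{eq:adjoint}
\Hom(F(Y),\A)=\A(Y).
\end{equation}
Hence $F(Y)$ is projective if $Y$ is a paracompact Boolean space. If $V\subseteq X$ is open, then $F(V)\to F(X)$ is injective. So injective $\G$-sheaves are flabby, and $\Ext^q(F(V),\A)$ is the ordinary sheaf cohomology $H^q(V,\A)$.

Let $\I$ be the kernel of the augmentation $F(X)\to\Z$. Its stalk $\I_x\subseteq\Z\G^x$ is spanned by the elements $g-x$. Put
\[H^n(\G,\A)=\Ext^n(\Z,\A),\qquad H^n(\G,X;\A)=\Ext^{n-1}(\I,\A).\]
There is then a long exact sequence
\begin{equation}\label{eq:pair}
\cdots\to H^{n-1}(X,\A)\to H^n(\G,X;\A)\to H^n(\G,\A)\to H^n(X,\A)\to\cdots.
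\end{equation}
Suppose that $\cdots\to L_2\to L_1\to\I\to0$ is exact, and let $\mathcal J^\bullet$ be an injective resolution of $\A$. The double complex $\Hom(L_p,\mathcal J^q)$ gives a spectral sequence, natural in $L_\bullet$,
\begin{equation}\label{eq:ss}
E_1^{p,q}=\Ext^q(L_p,\A)\Longrightarrow H^{p+q}(\G,X;\A)\qquad(p\geq1,\ q\geq0).
\end{equation}

\section{Cohomology of groupoids and inverse semigroups}
In this section $S$ acts on an arbitrary space $X$, and $\G=S\ltimes X$. A $\G$-sheaf $\A$ determines an $S$-module $\til\A$ by
\[\til\A_e=\A(X_e),\qquad (sa)(x)=s_x\,a(s^*x).\]
For $S=\Gamma_c(\G)$ and a constant sheaf, this is the module $C_c(X,A\cup\{0\})$ of~\cite{St}.

\subsection{A resolution}
For $g\in\G$ with $\dom(g)\in X_s$, put $g\cdot s=gs_{\dom(g)}$. Then $(g\cdot s)\cdot t$ is defined exactly when $g\cdot st$ is, and the two are equal. Let $P_0=F(X)$ and
\[P_n=\bigoplus_{(s_1,\dots,s_n)\in S^n}F(X_{s_1\cdots s_n})\qquad(n\geq1).\]
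The stalk of $P_n$ at $x$ has a basis of symbols $g[s_1|\cdots|s_n]$ with $g\in\G^x$ and $\dom(g)\in X_{s_1\cdots s_n}$. Define $\partial\colon P_n\to P_{n-1}$ by
\begin{align*}
\partial\, g[s_1|\cdots|s_n]={}&(g\cdot s_1)[s_2|\cdots|s_n]+\sum_{i=1}^{n-1}(-1)^ig[s_1|\cdots|s_is_{i+1}|\cdots|s_n]\\
&+(-1)^ng[s_1|\cdots|s_{n-1}].
\end{align*}
The usual computation gives $\partial^2=0$, and~\eqref{eq:adjoint} identifies the complexes $\Hom(P_\bullet,\A)$ and $C^\bullet(S,\til\A)$ in positive degrees.

\begin{Prop}\label{p:resolution}
The sequence $\cdots\to P_2\to P_1\to\I\to0$ is exact.
\end{Prop}
\begin{proof}
We work in the stalks at $x$. Since $\partial\,x[s]=s_x-x$, the image of $P_1$ is $\I$. Let $z$ be a cycle of degree $n\geq1$. Let $V$ be the finite set of all arrows $g$ and $g\cdot s_1$ such that some symbol $g[s_1|\cdots|s_n]$ occurs in $z$. For $g\in V$, choose $t(g)\in S$ with $t(g)_x=g$.

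For each symbol in $z$, the elements $t(g)s_1$ and $t(g\cdot s_1)$ have the same germ with range $x$. There are finitely many symbols, so a single idempotent $e$ with $x\in X_e$ satisfies $et(g)s_1=et(g\cdot s_1)$ for all of them. Replacing each $t(g)$ by $et(g)$, we may assume that
\begin{equation}\label{eq:cone}
t(g)s_1=t(g\cdot s_1)
\end{equation}
for every symbol in $z$. On symbols of any degree with $g\in V$, define
\[h(g[s_1|\cdots|s_m])=x[t(g)|s_1|\cdots|s_m].\]
Let $b$ be a symbol in $z$. The first term of $\partial h(b)$ is $b$. Its second term cancels the first term of $h(\partial b)$ by~\eqref{eq:cone}, and the remaining terms cancel in pairs. Thus $z=\partial h(z)+h(\partial z)=\partial h(z)$.
\end{proof}

Let $\mathcal H^q(\A)$ be the $q$th cohomology of the complex of $S$-modules $\til{\mathcal J}^\bullet$. Its component at $e$ is $H^q(X_e,\A)$, and $\mathcal H^0(\A)=\til\A$.

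\begin{Thm}\label{t:compare}
Let $\G=S\ltimes X$ and let $\A$ be a $\G$-sheaf. There is a spectral sequence
\[E_2^{p,q}=H^p(S,\mathcal H^q(\A))\Longrightarrow H^{p+q}(\G,X;\A).\]
If $X$ is Boolean and every $X_e$ is paracompact, then there are natural isomorphisms
\[H^n(S,\til\A)\cong H^n(\G,X;\A)\qquad(n\geq1).\]
If $X$ is paracompact as well, then these groups are isomorphic to $H^n(\G,\A)$ for $n\geq2$.
\end{Thm}
\begin{proof}
Apply~\eqref{eq:ss} to the resolution in Proposition~\ref{p:resolution}. The double complex is $C^p(S,\til{\mathcal J}^q)$. Products of abelian groups are exact, so $E_1^{p,q}=C^p(S,\mathcal H^q(\A))$ with differential $\delta$. If the $X_e$ are paracompact Boolean spaces, then $P_n$ is projective for $n\geq1$, and so $E_1^{p,q}=0$ for $q>0$. The last assertion follows from~\eqref{eq:pair}, since $F(X)$ is then projective.
\end{proof}

\subsection{Twists and extensions}
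We shall need an explicit description in degree two. A \emph{lifting} for an extension $\p\colon\Sigma\to\G$ is a family of continuous maps $j_s\colon X_s\to\Sigma$ with $\p(j_s(x))=s_x$. Liftings exist whenever the $X_e$ are paracompact Boolean spaces. If $\Sigma$ is an extension by $\A$, then the equation
\begin{equation}\label{eq:cocycle}
j_s(x)j_t(s^*x)=c(s,t)(x)\,j_{st}(x)\qquad(x\in X_{st})
\end{equation}
defines $c\in C^2(S,\til\A)$, which is a cocycle by associativity.

\begin{Thm}\label{t:classify}
The assignment $\Sigma\mapsto[c]$ is a bijection from the equivalence classes of extensions of $\G$ by $\A$ that admit a lifting onto $H^2(S,\til\A)$. It takes Baer sums to sums.
\end{Thm}
\begin{proof}
The other liftings are $x\mapsto f(s)(x)j_s(x)$ with $f\in C^1(S,\til\A)$, and their cocycles are $c+\delta f$. So the map is well defined. Liftings of two extensions combine to a lifting of their Baer sum, whose cocycle is the sum of the two cocycles.

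Suppose that $\Sigma$ and $\Sigma'$ have the same class. Choose liftings $j,j'$ with the same cocycle $c$. If $s_x=t_x$, take $e\in E(S)$ with $x\in X_e$ and $es=et$. Applying~\eqref{eq:cocycle} to $(e,s)$ and $(e,t)$, and using that $\A_x$ is abelian, we obtain
\[j_s(x)j_t(x)\inv=c(e,s)(x)-c(e,t)(x)=j'_s(x)j'_t(x)\inv.\]
Hence $aj_s(x)\mapsto aj'_s(x)$, for $a\in\A_x$, is a well-defined bijection $\Sigma\to\Sigma'$. It is a functor by~\eqref{eq:cocycle} and a homeomorphism over each $U_s$. It fixes $\A$ because $j_e(x)=c(e,e)(x)=j'_e(x)$. So the extensions are equivalent.

Finally, view a given cocycle as a morphism $c\colon P_2\to\A$ with $c\partial=0$. Let $\mathcal M$ be the quotient of $\A\oplus P_1$ that identifies $c(w)$ with $\partial w$ for $w\in P_2$. By Proposition~\ref{p:resolution}, $\partial$ induces an exact sequence $0\to\A\to\mathcal M\to\I\to0$. Put
\[\Sigma=\{(m,g)\mid m\in\mathcal M_{\ran(g)},\ \partial m=g-\ran(g)\}.\]
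This is an open subgroupoid of the semidirect product $\mathcal M\rtimes\G$, in which $(m,g)(m',g')=(m+gm',gg')$, and it is an extension of $\G$ by $\A$. The lifting $j_s(x)=(x[s],s_x)$ has cocycle $c$, since $x[s]+s_x[t]-x[st]=\partial\,x[s|t]$.
\end{proof}

\section{Continuous cocycles and sections}
In this section $\G$ is an ample groupoid with unit space $X$, and $S=\Gamma_c(\G)$.

\subsection{The comparison map}
Let $B_n=F(\G^{(n)})$, where $\G^{(n)}$ is the space of composable $n$-tuples, mapped to $X$ by the range of the first entry. In homogeneous coordinates, the stalk of $B_n$ at $x$ is free on the tuples $(g_0,\dots,g_n)\in(\G^x)^{n+1}$, and $\partial$ is the alternating sum of the omissions of an entry. This is the bar resolution of $\Z$. The complex $\Hom(B_\bullet,\A)$ consists of the continuous cochains~\cite{GK}, and we denote its cohomology by $H^n_\cts(\G,\A)$. The formula
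\[\pi(g[s_1|\cdots|s_n])=(g,\,g\cdot s_1,\,\dots,\,g\cdot s_1\cdots s_n)\]
defines a surjective chain map $\pi\colon P_\bullet\to B_\bullet$, which is the identity in degree $0$. It induces
\[\kappa^n\colon H^n_\cts(\G,\A)\to H^n(S,\til\A)\qquad(n\geq2).\]

\begin{Lemma}\label{l:section}
An extension of $\G$ by $\A$ has a continuous section if and only if its class lies in the image of $\kappa^2$.
\end{Lemma}
\begin{proof}
A continuous section $\sigma$ gives the continuous cocycle $f(g,h)=\sigma(g)\sigma(h)\sigma(gh)\inv$, and the lifting $j_s(x)=\sigma(s_x)$ has cocycle $f\pi$. Conversely, every continuous cocycle $f$ arises in this way from the section $g\mapsto(0,g)$ of $\A\times_X\G$, with product $(a,g)(b,h)=(a+gb+f(g,h),gh)$. Now apply Theorem~\ref{t:classify}.
\end{proof}

To use surjectivity of $\kappa^n$, we test it on a universal cocycle.

\begin{Lemma}\label{l:universal}
Let $n\geq2$ and $\mathcal Z=\partial P_n$. Suppose that $\kappa^n$ is onto for the sheaf $\mathcal Z$. Then there are morphisms $f\colon B_n\to\mathcal Z$ and $\beta\colon P_{n-1}\to\mathcal Z$ such that
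\[z=f(w)+\beta(z)\]
whenever $y\in X$, $z\in\mathcal Z_y$, $w\in(B_n)_y$ and $\pi z=\partial w$.
\end{Lemma}
\begin{proof}
The morphism $\partial\colon P_n\to\mathcal Z$ is a cocycle, so it equals $f\pi+\beta\partial$ for some $f,\beta$ with $f\partial=0$. Write $z=\partial p$. Then $\pi p-w$ is a cycle, hence a boundary, and so $f\pi p=f(w)$. The claim follows.
\end{proof}

\subsection{Limit groups}
Let $\omega$ be an ultrafilter on the set $X$ that converges to $x\in X$, and let $N$ be the set of all its limits in $\G$. Since $X$ is Hausdorff, every element of $N$ has domain and range $x$. Taking limits in $y=yy\inv$ shows that $N$ is a subgroup of the isotropy group at $x$. We call such subgroups \emph{limit groups}; they are familiar as the units of Timmermann's Hausdorff cover~\cite{Tim}. Their union is the closure of $X$. So $\G$ is Hausdorff if and only if all limit groups are trivial.

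For $g\in\G^x$, let $\hat g$ denote a continuous local section of $\ran$ with $\hat g(x)=g$. The phrase ``almost all'' refers to $\omega$.

\begin{Lemma}\label{l:cosets}
Let $g,h\in\G^x$. If $Ng=Nh$, then $\hat g(y)=\hat h(y)$ for almost all $y$. Otherwise, $\hat g(y)\neq\hat h(y)$ for almost all $y$.
\end{Lemma}
\begin{proof}
If $g=nh$ with $n\in N$, then $\hat h(y)=y\hat h(y)$ converges along $\omega$ to $g$. So it almost always lies in the open image of $\hat g$, and then it equals $\hat g(y)$. Conversely, suppose that $\hat g(y)=\hat h(y)$ for almost all $y$. Then $\dom(g)=\dom(h)$, as $X$ is Hausdorff, and $y=\hat g(y)\hat h(y)\inv$ converges to $gh\inv$. Thus $Ng=Nh$. The dichotomy holds because $\omega$ is an ultrafilter.
\end{proof}

\begin{Prop}\label{p:homology}
Let $n\geq2$. If $\kappa^n$ is onto for every $\G$-sheaf, then $H_{n-1}(N,\Z)=0$ for every limit group $N$.
\end{Prop}
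\begin{proof}
Keep the above notation. Call an element of a stalk at $x$ \emph{negligible} if a local section through it vanishes at almost all points. Let $P'_\bullet$ and $B'_\bullet$ be the complexes obtained from the stalks $(P_\bullet)_x$ and $(B_\bullet)_x$ by factoring out the negligible elements.

By Lemma~\ref{l:cosets}, $P'_m$ is free on the $N$-orbits of symbols $g[s_1|\cdots|s_m]$. Thus $P'_\bullet=\Z\otimes_{\Z N}(P_\bullet)_x$. Since $N$ acts freely on $\G^x$, Proposition~\ref{p:resolution} shows that $(P_\bullet)_x$ is a free $\Z N$-resolution of $\Z$. So $P'_\bullet$ computes $H_*(N,\Z)$. By the same lemma, $B'_m$ is free on the tuples of cosets $(Ng_0,\dots,Ng_m)$. Hence $B'_\bullet$ is the standard complex of the non-empty set $N\backslash\G^x$, and it is exact in positive degrees.

Let $z\in(P_{n-1})_x$ represent a cycle of $P'_\bullet$. Then there is $w\in(B_n)_x$ such that $\pi z-\partial w$ is negligible. Extend $z$ and $w$ to local sections. For almost all $y$ we have $\partial z(y)=0$, that is, $z(y)\in\mathcal Z_y$, and also $\pi z(y)=\partial w(y)$. By Lemma~\ref{l:universal}, $z-f(w)-\beta(z)$ is negligible. But $f(w)+\beta(z)$ lies in $\mathcal Z_x=\partial(P_n)_x$. So $z$ represents a boundary of $P'_\bullet$.
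\end{proof}

\subsection{The existence of sections}
We next recover paracompactness from degree two.

\begin{Prop}\label{p:paracompact}
If $\G$ is Hausdorff and $\kappa^2$ is onto for every $\G$-sheaf, then $\G\setminus X$ is paracompact.
\end{Prop}
\begin{proof}
Take $\beta$ from Lemma~\ref{l:universal} with $n=2$. If $p\in P_1$ and $\pi p=0$, then $\partial p=0$, so $p\in\mathcal Z$, and the choice $w=0$ gives $p=\beta(p)$. Therefore $1-\beta=\lambda\pi$ for a morphism $\lambda\colon B_1\to P_1$, and $\partial\lambda=\partial$. By~\eqref{eq:adjoint}, we may view $\lambda$ as a continuous map $\G\to P_1$ with $\partial\lambda(g)=g-\ran(g)$. Write
\[\lambda(g)=\sum_{i=1}^km_ih_i[s_i]\]
with distinct symbols and non-zero integers $m_i$. Put $k(g)=k$ and $L(g)=\{s_1,\dots,s_k\}$. For $g'$ near $g$, we have $\lambda(g')=\sum m_i\hat h_i(\ran(g'))[s_i]$. These symbols remain distinct near $g$, because $\G$ is Hausdorff. Hence $g\mapsto(k(g),L(g))$ is locally constant.

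Consider the graph on $\G^{\ran(g)}$ with the $k$ edges joining $h_i$ to $h_i\cdot s_i$. The coefficients of $\partial\lambda(g)$ sum to zero on each component, so $g$ and $\ran(g)$ lie in the same component. If $g\notin X$, it follows that $g\in U_t$, where $t$ is a non-empty product of at most $k(g)$ elements of $L(g)\cup L(g)^*$. Thus each fiber of $(k,L)$ on the clopen set $\G\setminus X$ is clopen and is contained in a finite union of compact sets. These fibers partition $\G\setminus X$ into compact open sets.
\end{proof}

Recall that a group $N$ is \emph{perfect} if $H_1(N,\Z)=0$, and \emph{acyclic} if $H_i(N,\Z)=0$ for all $i\geq1$.

\begin{Thm}\label{t:sections}
Consider the following conditions on an ample groupoid $\G$.
\begin{enumerate}
\item[(a)] $\G$ is Hausdorff and $\G\setminus X$ is paracompact.
\item[(b)] Every extension of $\G$ has a continuous section.
\item[(c)] $\kappa^n$ is an isomorphism for all $n\geq2$ and all $\G$-sheaves.
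\item[(d)] Every extension of $\G$ with abelian kernel has a continuous section.
\end{enumerate}
Then $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Rightarrow\mathrm{(d)}$. Moreover, \textup{(c)} implies \textup{(a)} unless $\G$ is non-Hausdorff and all its limit groups are acyclic, and \textup{(d)} implies \textup{(a)} unless $\G$ is non-Hausdorff and all its limit groups are perfect. In particular, the four conditions are equivalent if $\G$ is Hausdorff or has solvable isotropy groups.
\end{Thm}
\begin{proof}
Assume (a). An extension has a section over each of the clopen sets $X$ and $\G\setminus X$, so (b) holds; this is~\cite[Proposition~3.9]{St}. Let $\overline B_\bullet$ be the normalized bar complex, so that $\overline B_n=B_n/F(D_n)$, where $D_n\subseteq\G^{(n)}$ is the open set of tuples with a unit entry. It is exact in positive degrees and also computes $H^*_\cts$. As $X$ is clopen, $\overline B_n=F(\G^{(n)}\setminus D_n)$. A partition of $\G\setminus X$ into compact open sets induces such a partition of $\G^{(n)}\setminus D_n$, and so $\overline B_n$ is projective for $n\geq1$. Thus $\pi$ induces a map between two projective resolutions of $\I$, and (c) follows.

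Clearly (b) implies (d), and (c) implies (d) by Lemma~\ref{l:section}. By that lemma and Proposition~\ref{p:paracompact}, (d) implies (a) when $\G$ is Hausdorff. By Proposition~\ref{p:homology}, all limit groups are perfect if (d) holds, and acyclic if (c) holds.

It remains to show that (b) forces $\G$ to be Hausdorff. Let $\mathbb F$ be the free group on the set $\Gamma_c(\G)$. For a non-empty reduced word $w$, let $V_w$ be its value in $\Gamma_c(\G)$, and put $V_1=X$. Then $V_vV_w\subseteq V_{vw}$ and $V_w\inv=V_{w\inv}$. So $\Sigma=\{(w,g)\mid g\in V_w\}$ is an open subgroupoid of $\mathbb F\times\G$ and an extension of $\G$. It is Hausdorff, being the topological sum of the $V_w$. A continuous section maps $\G$ injectively into $\Sigma$, and so $\G$ is Hausdorff.
\end{proof}

\begin{Cor}\label{c:cd}
If $H^2(\G,X;\A)=0$ for every $\G$-sheaf $\A$, then $\G$ is Hausdorff and $\G\setminus X$ is paracompact. This applies when $X$ is paracompact and $\G$ has cohomological dimension at most one.
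\end{Cor}
\begin{proof}
The hypothesis says that $\I$ is projective, and hence a summand of $P_1$. For a limit group $N$ at $x$, the sequence $0\to\I_x\to\Z\G^x\to\Z\to0$ is then a projective $\Z N$-resolution. Groups of cohomological dimension at most one are free~\cite{Stallings,Swan}, so $N$ is free. By Theorem~\ref{t:compare}, the target of $\kappa^2$ is always zero. Thus $N$ is perfect by Proposition~\ref{p:homology}, and so it is trivial. Now apply Proposition~\ref{p:paracompact}. The last sentence follows from~\eqref{eq:pair}.
\end{proof}

\subsection{Examples}
We first show that the exceptions in Theorem~\ref{t:sections} occur. Let $N$ be a non-trivial group and let $X=\N\cup\{\infty\}$ be a convergent sequence. Let $\G_N$ be the quotient of the group bundle $N\times X$ in which the fibers over $\N$ are collapsed to points. This is a non-Hausdorff ample groupoid, and its only non-trivial limit group is $N$.

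\begin{Prop}\label{p:sharp}
Let $m\geq2$. For the groupoid $\G_N$, the maps $\kappa^2,\dots,\kappa^m$ are isomorphisms for all sheaves if and only if $H_i(N,\Z)=0$ for $1\leq i<m$.
\end{Prop}
\begin{proof}
Necessity is Proposition~\ref{p:homology}. For $p\geq1$, each tuple in $(N\setminus\{1\})^p$ gives an open copy of $X$ in $\G_N^{(p)}$, and a comparison of stalks shows that
\[\overline B_p=\bigoplus_{(N\setminus\{1\})^p}F(X)/F(\N).\]
Both $F(X)$ and $F(\N)$ are projective. So $\Ext^q(F(X)/F(\N),\A)$ vanishes for $q\geq2$, and for $q=1$ it is the cokernel $Q$ of $\A(X)\to\A(\N)$. The group $N$ acts trivially on $\A(\N)$, and hence on $Q$. Therefore the spectral sequence~\eqref{eq:ss} for $\overline B_\bullet$ has two rows, and the row $q=1$ is the normalized cochain complex of $N$ with trivial coefficients $Q$, in positive degrees. By naturality, the edge maps are the $\kappa^n$. We obtain an exact sequence
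\begin{multline*}
0\to H^2_\cts(\G_N,\A)\xrightarrow{\kappa^2}H^2(S,\til\A)\to H^1(N,Q)\\
\to H^3_\cts(\G_N,\A)\xrightarrow{\kappa^3}H^3(S,\til\A)\to H^2(N,Q)\to\cdots.
\end{multline*}
Sufficiency now follows from the universal coefficient theorem.
\end{proof}

Thus $\G_{A_5}$ satisfies (d) but not (c). If $N$ is a non-trivial countable acyclic group (see~\cite{BDH}), then $\G_N$ is second countable and satisfies (c) but not (a).

A twist with no continuous section is constructed in~\cite[Section~2]{recon}. The next example shows that neither a compact metrizable unit space nor good dynamics prevents this in the Hausdorff case. The groupoid is a minimal variant of those in~\cite{HLS,AFS}.

\begin{Prop}\label{p:cantor}
There is a minimal, principal, Hausdorff ample groupoid $\G$ whose unit space is a Cantor set such that, for every non-zero abelian group $A$, some $A$-twist over $\G$ has no continuous section.
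\end{Prop}
\begin{proof}
Let $L_n=\Z/2^n\sqcup\{*\}$, $Z_m=\prod_{n>m}L_n$ and $X=Z_0$. For $z\in Z_m$, let $\nu(z)$ be the least $n$ with $z_n=*$, or $\infty$ if there is none. The group $\Z_2$ of $2$-adic integers acts on $Z_m$ by homeomorphisms: $\gamma$ adds $\gamma\bmod2^n$ to $z_n$ for each $n<\nu(z)$. Choose a $\Z$-linearly independent set $C\subseteq\Z_2$ of cardinality $\mathfrak c=2^{\aleph_0}$, and let $\Gamma$ be the group it generates.

Let $\theta_n\colon\Gamma\to A$ be homomorphisms, to be chosen later, and put $\theta_\infty=0$. For $a\in A$, $\gamma\in\Gamma$ and $u,v\in L_1\times\dots\times L_m$, define a subset of \emph{level $m$} of the abstract groupoid $A\times X\times X$ by
\[W(a,u,\gamma,v)=\{(a+\theta_{\nu(z)}(\gamma),\,u(\gamma z),\,vz)\mid z\in Z_m\}.\]
The sets of a given level are closed under inverses and non-empty products. Also,
\[W(a,u,\gamma,v)=W(a+\theta_{m+1}(\gamma),u{*},0,v{*})\sqcup\bigsqcup_{i\in\Z/2^{m+1}}W(a,u(i+\gamma),\gamma,vi).\]
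Suppose that two sets of level $m$ share an element, with domain $vz$. If $\nu(z)=\infty$, then this element determines $a,u,\gamma,v$, and the sets coincide. Otherwise, repeated subdivision shows that both contain the unique set $W(b,u',0,v')$ of level $\nu(z)$ through that element. Hence the sets $W$ form a basis for a topology on their union $\Sigma$. The maps $\dom$ and $\ran$ take each $W$ homeomorphically onto a cylinder set. Closure under products and inverses then makes $\Sigma$ an ample groupoid with unit space $X$.

Let $\G\subseteq X\times X$ be the groupoid obtained for $A=0$. It is principal, and hence Hausdorff. It is minimal because it contains tail equivalence. The projection $\Sigma\to\G$ is an $A$-twist.

There are only $\mathfrak c$ Borel subsets of $\Z_2$, so we can choose $D\subseteq C$ that is not the intersection of $C$ with a Borel set. Fix $0\neq a\in A$. For $\gamma\in C$, put $\theta_n(\gamma)=a$ if $\gamma\in D$ and $n$ is even, and $\theta_n(\gamma)=0$ otherwise. Suppose that $g\mapsto(f(g),g)$ is a continuous section.

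Let $z^n\in X$ have $*$ in position $n$ and zeros elsewhere, and let $z^\infty$ be the zero sequence. Put $g_n(\gamma)=(\gamma z^n,z^n)$. For finite $n$, this lies in $\G$ for every $\gamma\in\Z_2$ and depends only on $\gamma\bmod2^n$. Hence
\[D'=\{\gamma\in\Z_2\mid\text{the sequence }f(g_n(\gamma))\text{ is not eventually constant}\}\]
is Borel. For $\gamma\in C$, we have $g_n(\gamma)\to g_\infty(\gamma)$ in $\G$, and continuity gives $f(g_n(\gamma))=f(g_\infty(\gamma))+\theta_n(\gamma)$ for large $n$. Thus $D=C\cap D'$, a contradiction.
\end{proof}

\section{Twisted crossed products}
We now allow the cocycle of a crossed product to be non-central, a possibility mentioned in~\cite[Section~4.2]{St}. Rings need not be unital or commutative.

\subsection{Twisted actions}
Given central idempotents $1_e$ of a ring $R$, for $e\in E(S)$, we write $1_s=1_{ss^*}$. The inverse of a unit of $R1_s$ is taken in $R1_s$.

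\begin{Def}
A \emph{twisted action} $(\alpha,c)$ of $S$ on $R$ consists of central idempotents $1_e$, ring endomorphisms $\alpha_s$ of $R$ and elements $c(s,t)\in(R1_{st})^\times$ such that $R=\sum_eR1_e$ and, for $r\in R$, $s,t,u\in S$ and $e,f\in E(S)$:
\begin{itemize}
\item[(T1)] $\alpha_e(r)=r1_e$, $\alpha_s(R)=R1_s$ and $\alpha_s(1_t)=1_{st}$;
\item[(T2)] $\alpha_s\alpha_t(r)=c(s,t)\alpha_{st}(r)c(s,t)\inv$;
\item[(T3)] $\alpha_s(c(t,u))c(s,tu)=c(s,t)c(st,u)$;
\item[(T4)] $c(e,f)=1_{ef}$ and $c(ss^*,s)=c(s,s^*s)=1_s$.
\end{itemize}
\end{Def}

By (T2) and (T3), the product $r\delta_s\cdot r'\delta_t=r\alpha_s(r')c(s,t)\delta_{st}$ on $\bigoplus_{s\in S}R\delta_s$ is associative. Let $I$ be the additive span of the elements
\begin{equation}\label{eq:relation}
r\delta_s-rc(t,s^*s)\inv\delta_t\qquad(r\in R,\ s\leq t).
\end{equation}
The \emph{crossed product} $R\rtimes_{\alpha,c}S$ is the quotient by the ideal that $I$ generates. We shall see that $I$ is itself an ideal. A non-degenerate action with a normalized cocycle, in the sense of~\cite{St}, is a twisted action by~\cite[Propositions~3.11, 4.1 and~4.3]{St}, and the two definitions of the crossed product then agree.

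\subsection{Convolution algebras}
The corresponding data on a groupoid are as follows.

\begin{Def}
A \emph{twisted system} $(\Sigma,\OO,\tau)$ over an ample groupoid $\G$ consists of an extension $\p\colon\Sigma\to\G$ with kernel $\K$, a $\Sigma$-sheaf $\OO$ of unital rings, and a continuous homomorphism $\tau\colon\K\to\OO^\times$ over $X$ such that
\[k\cdot b=\tau(k)b\tau(k)\inv,\qquad\tau(\sigma k\sigma\inv)=\sigma\cdot\tau(k)\]
for $k\in\K_x$, $b\in\OO_x$ and $\sigma\in\Sigma$ with $\dom(\sigma)=x$.
\end{Def}

Let $R=\OO_c(X)$ be the ring of compactly supported sections of $\OO$. Consider functions $f$ on $\Sigma$ with $f(\sigma)\in\OO_{\ran(\sigma)}$ and $f(k\sigma)=f(\sigma)\tau(k)\inv$. For $b\in R$ and $V\in\Gamma_c(\Sigma)$, let $[b,V]$ be the unique such function that equals $b\circ\ran$ on $V$ and vanishes off $\K V$. Let $A(\Sigma,\OO,\tau)$ be the additive span of the $[b,V]$, with product
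\[(f*f')(\sigma)=\sum_{g\in\G^{\ran(\sigma)}}f(\til g)\,\bigl(\til g\cdot f'(\til g\inv\sigma)\bigr).\]
Here $\til g$ is any preimage of $g$. The two identities for $\tau$ show that each summand is independent of this choice and transforms correctly under $\K$. Choosing $\til g\in V$ where possible, we find
\begin{equation}\label{eq:product}
[b,V]*[b',V']=[b\,(Vb'),VV'],
\end{equation}
where $(Vb')(\ran(\sigma))=\sigma\cdot b'(\dom(\sigma))$ for $\sigma\in V$, and $Vb'$ vanishes off $\ran(V)$. So $A(\Sigma,\OO,\tau)$ is an associative ring.

Suppose that $\p(V)=\p(V')$. The elements $\sigma\in V$ and $\sigma'\in V'$ with range $x$ satisfy $\sigma=k(x)\sigma'$ for a continuous map $k\colon\ran(V)\to\K$. Extending $\tau\circ k$ by zero, we have
\begin{equation}\label{eq:change}
[b,V]=[b\,(\tau\circ k),V'].
\end{equation}

Now let $\G=S\ltimes X$ for a Boolean action. Choose a lifting $j$ that is \emph{normalized}, meaning that $j_e(x)=x$ for $e\in E(S)$. Let $1_e$ be the characteristic function of $X_e$, and define
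\begin{equation}\label{eq:induced}
\begin{aligned}
\alpha_s(r)(x)&=j_s(x)\cdot r(s^*x)&&(x\in X_s),\\
c(s,t)(x)&=\tau\bigl(j_s(x)j_t(s^*x)j_{st}(x)\inv\bigr)&&(x\in X_{st}),
\end{aligned}
\end{equation}
with value zero elsewhere.

\begin{Prop}\label{p:dictionary}
The formulas~\eqref{eq:induced} define a twisted action of $S$ on $\OO_c(X)$. Up to isomorphism, every twisted action of $S$ on a ring arises in this way.
\end{Prop}
\begin{proof}
Conditions (T1) and (T4) are immediate, as $j$ is normalized. Condition (T2) follows from the first identity for $\tau$, and (T3) from the second together with associativity in $\Sigma$. Since the $X_e$ are compact open sets covering $X$, we have $R=\sum R1_e$.

Conversely, let $(\alpha,c)$ be a twisted action on $R$. By (T2), the maps $\alpha_s\alpha_{s^*}$ and $\alpha_{s^*}\alpha_s$ restrict to automorphisms of $R1_s$ and $R1_{s^*}$, respectively. So $\alpha_s$ restricts to an isomorphism $R1_{s^*}\to R1_s$. Consider the multiplicative subsemigroup
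\[T=\{a\delta_s\mid s\in S,\ a\in(R1_s)^\times\},\]
where we treat $a\delta_s$ as the formal pair $(a,s)$, even if $1_s=0$. By (T4), its idempotents are the $1_e\delta_e$, and they commute. Given $a\delta_s\in T$, choose $b\in(R1_{s^*})^\times$ with $a\alpha_s(b)c(s,s^*)=1_s$. Then $a\delta_s\cdot b\delta_{s^*}\cdot a\delta_s=a\delta_s$. Hence $T$ is an inverse semigroup. By (T2), it acts on $R$ through the endomorphisms $\beta_{a\delta_s}(r)=a\alpha_s(r)a\inv$.

We now use Pierce's construction~\cite{Pierce}, as in~\cite{GS}. Let $\mathcal B$ be the generalized Boolean algebra of central idempotents generated by the $1_e$, and identify it with the algebra of compact open subsets of its Stone space $X$. The assignment $b\mapsto Rb$ takes finite disjoint unions to products. It therefore defines a sheaf of unital rings $\OO$ with $\OO_c(X)=R$. By (T1) and (T2), the $\alpha_s$ preserve $\mathcal B$ and satisfy $\alpha_s\alpha_t=\alpha_{st}$ on it. So $S$ has a Boolean action on $X$, and $T$ acts on $X$ through $S$. Then $\Sigma=T\ltimes X$ is an extension of $\G=S\ltimes X$.

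For $b\in\mathcal B$ with $b\leq1_{s^*}$, the map $\beta_{a\delta_s}$ takes $Rb$ isomorphically onto $R\alpha_s(b)$. The induced isomorphisms of stalks depend only on the germ of $a\delta_s$, because $\beta_{1_e\delta_e}$ is multiplication by $1_e$. Thus $\OO$ is a $\Sigma$-sheaf.

The kernel $\K$ consists of the germs $(b\delta_e)_x$ with $e\in E(S)$. Since $b\delta_e\cdot b'\delta_f=bb'\delta_{ef}$, the formula $\tau((b\delta_e)_x)=b(x)$ gives a well-defined continuous homomorphism. It satisfies the first identity by the definition of $\beta$. For the second, represent $\sigma$ by $t=a\delta_s$ and $k$ by $b\delta_e$. After multiplying both by idempotents, we may assume that $e=s^*s$. Then (T4) gives
\[t\cdot b\delta_{s^*s}=a\alpha_s(b)\delta_s=\beta_t(b)\delta_{ss^*}\cdot t,\]
which is the required identity. Finally, $j_s(x)=(1_s\delta_s)_x$ is a normalized lifting. Since $1_s\delta_s\cdot1_t\delta_t=c(s,t)\delta_{st(st)^*}\cdot1_{st}\delta_{st}$, the formulas~\eqref{eq:induced} return $(\alpha,c)$.
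\end{proof}

The proof in~\cite{St} makes bisections disjoint, which requires $\G$ to be Hausdorff. We partition only the unit space.

\begin{Thm}\label{t:crossed}
Let $\G=S\ltimes X$ for a Boolean action, let $(\Sigma,\OO,\tau)$ be a twisted system over $\G$, and let $(\alpha,c)$ be given by~\eqref{eq:induced}. Then
\[\OO_c(X)\rtimes_{\alpha,c}S\cong A(\Sigma,\OO,\tau)\]
via $r\delta_s+I\mapsto[r,V_s]$, where $V_s=j_s(X_s)$.
\end{Thm}
\begin{proof}
Define an additive map $\psi$ on $\bigoplus R\delta_s$ by $\psi(r\delta_s)=[r,V_s]$. By~\eqref{eq:product} and~\eqref{eq:change},
\[[r,V_s]*[r',V_t]=[r\alpha_s(r'),V_sV_t]=[r\alpha_s(r')c(s,t),V_{st}],\]
so $\psi$ is a homomorphism. Any $V\in\Gamma_c(\Sigma)$ is a finite disjoint union of compact open sets, each of which lies over a subset of some $U_s$. Applying~\eqref{eq:change} to the pieces shows that $[b,V]$ is in the image of $\psi$. So $\psi$ is onto.

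If $s\leq t$, then $c(t,s^*s)(x)=\tau(j_t(x)j_s(x)\inv)$ for $x\in X_s$, and $c(t,s^*s)$ vanishes elsewhere. So~\eqref{eq:change} gives $[rc(t,s^*s)\inv,V_t]=[r,V_s]$. Thus $I\subseteq\ker\psi$.

For the reverse inclusion, we use two consequences of~\eqref{eq:relation} and (T4). Modulo $I$,
\begin{equation}\label{eq:reduce}
r\delta_s\equiv r1_s\delta_s,\qquad r1_u\delta_s\equiv rc(s,u^*u)\delta_u\quad(u\leq s).
\end{equation}
For a compact open set $W\subseteq X$, multiplying all coefficients by its characteristic function $1_W$ preserves both $I$ and $\ker\psi$. Let $z=\sum_{s\in L}r_s\delta_s\in\ker\psi$ with $L$ finite. We claim that each $x\in X$ has a compact open neighborhood $W$ with $1_Wz\in I$.

Let $g_1,\dots,g_m$ be the distinct germs $s_x$ with $s\in L$ and $x\in X_s$. For each $i$, choose $u_i\in S$ with $x\in X_{u_i}$ that lies below every $s\in L$ with $s_x=g_i$. Choose $W\ni x$ inside all the $X_{u_i}$ and disjoint from those $X_s$, with $s\in L$, that miss $x$. This is possible because the sets $X_s$ are clopen. By~\eqref{eq:reduce},
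\[1_Wz\equiv\sum_{i=1}^mb_i\delta_{u_i}\pmod I\]
for some $b_i\in R$. Therefore $\sum[b_i,V_{u_i}]=0$. Since the $g_i$ are distinct, evaluation at $j_{u_i}(x)$ gives $b_i(x)=0$. A section of a sheaf that vanishes at $x$ vanishes near $x$, and so shrinking $W$ proves the claim.

The supports of the $r_s$ lie in a compact open subset of $X$. By the claim, this set has a finite partition into compact open sets $W$ with $1_Wz\in I$. Summing over the partition gives $z\in I$. Hence $I=\ker\psi$.
\end{proof}

The first consequence settles the question left open in~\cite{St}.

\begin{Cor}\label{c:embed}
For every twisted action there is an injective homomorphism $\rho\colon R\to R\rtimes_{\alpha,c}S$ with $\rho(r)=r\delta_e+I$ for $e\in E(S)$ and $r\in R1_e$.
\end{Cor}
\begin{proof}
By Proposition~\ref{p:dictionary} and Theorem~\ref{t:crossed}, we may work in $A(\Sigma,\OO,\tau)$. Put $\rho(r)=[r,W]$, where $W\subseteq X$ is any compact open set containing the support of $r$. This is a homomorphism by~\eqref{eq:product}, and it has the stated form because $V_e=X_e$. It is injective because $\rho(r)$ restricts to $r$ on $X$.
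\end{proof}

\subsection{Steinberg algebras}
Let $\Lambda$ be a commutative unital ring. A $\Lambda^\times$-twist $\Sigma$ over $\G$ gives a twisted system in which $\OO$ is the constant sheaf $\Lambda$ and $\tau$ is the inclusion. Its convolution algebra is the \emph{twisted Steinberg algebra} $A_\Lambda(\G;\Sigma)$: it is spanned over $\Lambda$ by the anti-equivariant extensions of the characteristic functions of compact open bisections of $\Sigma$. For Hausdorff $\G$, this is the algebra of~\cite{recon,St}. For non-Hausdorff $\G$ and the trivial twist, it is the algebra $A_\Lambda(\G)$ of~\cite{Salg}.

\begin{Thm}\label{t:steinberg}
Let $\G$ be an ample groupoid, not necessarily Hausdorff, and write $\G=S\ltimes X$ for any Boolean action, for instance that of $S=\Gamma_c(\G)$.
\begin{enumerate}
\item If $\Sigma$ is a $\Lambda^\times$-twist over $\G$, then
\[A_\Lambda(\G;\Sigma)\cong C_c(X,\Lambda)\rtimes_{\alpha,c}S,\]
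where $\alpha$ is the natural action and $c$ is a normalized cocycle that represents the class of $\Sigma$ in Theorem~\ref{t:classify}.
\item If $\Sigma$ is any extension of $\G$, with kernel $\K$, then
\[A_\Lambda(\Sigma)\cong A_\Lambda(\K)\rtimes_{\alpha,c}S,\]
where, for a normalized lifting, $\alpha_s$ is conjugation by $1_{V_s}$ and $c(s,t)$ is the characteristic function of $V_sV_tV_{st}\inv$.
\end{enumerate}
Both are isomorphisms of $\Lambda$-algebras.
\end{Thm}
\begin{proof}
The first item is a special case of Theorem~\ref{t:crossed}, since the cocycles in~\eqref{eq:cocycle} and~\eqref{eq:induced} coincide.

For the second, let $\OO$ be the sheaf of group algebras $\Lambda\K_x$, with $\Sigma$ acting by conjugation, and let $\tau$ be the inclusion. The map $\Phi$ on $A_\Lambda(\Sigma)$ given by
\[\Phi(f)(\sigma)=\sum_{k\in\K_{\ran(\sigma)}}f(k\sigma)k\]
is $\Lambda$-linear and injective, and it sends $1_V$ to $[1_{\ran(V)},V]$. By~\eqref{eq:product}, it is a homomorphism into $A(\Sigma,\OO,\tau)$. Each $U\in\Gamma_c(\K)$ defines a section $b_U\in\OO_c(X)$. These sections span $\OO_c(X)$ over $\Lambda$, and $1_U\mapsto b_U$ identifies $A_\Lambda(\K)$ with $\OO_c(X)$. By~\eqref{eq:change}, we have $[b_U,V]=\Phi(1_{UV})$, and so $\Phi$ is onto. The result now follows from Theorem~\ref{t:crossed}.
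\end{proof}

\end{document}
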